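\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Trel}{T_{\rm rel}}
\newcommand{\Tmix}{T_{\rm mix}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\proofstart}{{\noindent \bf Proof. }}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\begin{document}

\title{Optimal Degree Sequence Bounds for Coalescing Random Walks and Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put a particle on each vertex of a connected $n$-vertex graph, let the particles
make independent lazy random walks, and merge particles which meet. The expected
time $C(n)$ until a single particle is left is also the expected consensus time of
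the voter model. Let $\pi$ be the stationary distribution of the walk, and
$\lambda_2$ the second eigenvalue of its transition matrix. We prove that every
connected graph satisfies
\[
\frac{\Lambda}{200}\le C(n)\le \frac{16\,\Lambda}{1-\lambda_2},
\qquad\mbox{where}\quad
\Lambda=\sum_{j=0}^{\lceil\log_2 n\rceil}\frac{1}{\sum_v\pi_v\min\{1,2^j\pi_v\}}.
\]
The quantity $\Lambda$ depends only on the degree sequence. Thus the degrees
determine the coalescence time of any expander up to a constant factor, however
irregular it is. Both inequalities are attained up to constant factors.

Cooper, Els\"asser, Ono and Radzik proved
$C(n)=O((n/\nu+\log^4 n)/(1-\lambda_2))$, where $\nu/n=\sum_v\pi_v^2$, and asked
for a general lower bound reflecting the structure of the graph. Our lower bound
answers this question. Our upper bound replaces $\log^4 n$ by
$\sqrt{n/\nu}\,\log n$, and hence by $\log^2 n$, and this is best possible.

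We also show that the mixing time can be replaced by $1/(1-\lambda_2)$ in the bound
of Kanade, Mallmann-Trenn and Sauerwald which compares coalescence with the meeting
time of two walks. Both upper bounds, and the hitting time bound of Oliveira and
Peres, follow from a single inequality.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges. We write
$d(v)$ for the degree of $v$, and $\Delta$ for the maximum degree. All walks in this
paper are in discrete time and are {\em lazy}: at each step a particle stays where it
is with probability $1/2$, and otherwise moves to a uniformly chosen neighbour. The
stationary distribution is $\pi_v=d(v)/2m$. The second largest eigenvalue of the
transition matrix is $\lambda_2$, and $\Trel=1/(1-\lambda_2)$ is the
{\em relaxation time}. We use $\log$ for the logarithm to base 2.

In a {\em coalescing random walk}, particles move independently, except that
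particles which occupy the same vertex at the same step are replaced by one particle.
The {\em coalescence time} $C(n)$ is the expected number of steps needed to reach a
single particle, if every vertex is occupied at the start. The {\em meeting time}
$C(2)$ is the corresponding expectation for two particles, maximized over their
starting vertices.

Reversing time turns this process into the {\em voter model}. There the vertices begin
with $n$ different opinions, and in each round every vertex either keeps its opinion,
with probability $1/2$, or copies a random neighbour. The expected time to consensus
equals $C(n)$ (see~\cite[Ch.~14]{AlFi}), so all bounds below apply to voting as well.

We ask how much the degree sequence and the eigenvalue gap of $G$ say about $C(n)$.

\subsection*{Previous work on coalescing random walks}

Let $\nu=n\sum_v d^2(v)/(2m)^2$, so that $\nu/n=\sum_v\pi_v^2$. Cooper, Els\"asser,
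Ono and Radzik~\cite{CEOR} proved the two bounds
\begin{equation}\label{ceor}
C(n)=O\brac{\frac{1}{1-\lambda_2}\brac{\frac n\nu+\log^4 n}},\qquad
C(n)=O\brac{\frac{1}{1-\lambda_2}\brac{\frac m\Delta\log n}^2}.
\end{equation}
They raised the problem of finding a lower bound, valid for all graphs, in which the
structure of the graph appears in a comparable way.

Kanade, Mallmann-Trenn and Sauerwald~\cite{KMS} showed that
\begin{equation}\label{kms}
C(n)=O\brac{C(2)+\sqrt{C(2)\,\Tmix}\;\log n},
\end{equation}
where $\Tmix$ is the total variation mixing time, and they constructed graphs for which
this is tight. Substituting $\Tmix=O(\Trel\log n)$ and the estimate
$C(2)=O(\Trel(n/\nu+\log n))$ of~\cite{CEOR} lowers the term $\log^4n$ in~\eqref{ceor}
to $\log^3 n$. The general lower bounds $\Omega(n/\nu)$ and $\Omega(\log n)$ can also be
found in~\cite{KMS}.

Let $H_{\max}$ be the largest expected hitting time of one vertex from another. The bound
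$C(n)=O(H_{\max})$ is due to Oliveira~\cite{Ol} in continuous time, and to Oliveira and
Peres~\cite{OP} for lazy walks. It is tight for many graphs, but it is never
sublinear in $n$. Koval, Peres and Trapman~\cite{KPT} recently combined the methods
of~\cite{Ol} and~\cite{KMS} to treat the largest component of a sparse random graph.

More is known about the {\em allocation process}, in which every particle jumps to an
independent sample from $\pi$ at each step. Adler, Ahn, Karp and Ross~\cite{AAKR} and
McSweeney and Pittel~\cite{MP} gave conditions on $\pi$ under which its coalescence time
is asymptotic to $2/\sum_v\pi_v^2$. It is shown in~\cite{MP} that the coalescence time
can be of larger order once $1/\sum_v\pi_v^2=o(\log^2 n)$.

\subsection*{General results for coalescing walks on graphs}

For a probability vector $\sigma$ with $r$ positive entries, define
\begin{equation}\label{Lambda}
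g_\sigma(k)=\sum_{i}\sigma_i\min\{1,k\sigma_i\},\qquad
\Lambda(\sigma)=\sum_{j=0}^{\lceil\log r\rceil}\frac1{g_\sigma(2^j)}.
\end{equation}
We write $g=g_\pi$, $\Lambda=\Lambda(\pi)$ and $J=\lceil\log n\rceil$. Up to a constant
factor, $g(k)$ is the probability that a sample from $\pi$ coincides with one of $k$
further samples. The following is our main result.

\begin{theorem}\label{main}
For every connected graph,
\begin{equation}\label{mainbound}
\frac{\Lambda}{200}\;\le\; C(n)\;\le\;\frac{16\,\Lambda}{1-\lambda_2}.
\end{equation}
In particular, $C(n)=\Theta(\Lambda)$ if the eigenvalue gap is bounded below by a
positive constant.
\end{theorem}

The lower bound involves no assumption on expansion. It says that no graph coalesces
more than a constant factor faster than an expander with the same degrees. The first
term of $\Lambda$ is $n/\nu$, and each of the $J+1$ terms is at least 1, so it contains
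the two lower bounds quoted above. It can exceed both by a factor of order
$\sqrt{\log n}$, as the graphs of Section~\ref{examples} show when $n/\nu$ is of order
$\log n$.

In terms of the parameters of~\eqref{ceor}, the upper bound reads as follows.

\begin{corollary}\label{cor}
For every connected graph,
\begin{equation}\label{cor1}
C(n)=O\brac{\frac1{1-\lambda_2}\,\frac n\nu\brac{1+\frac\Delta m\log n}},
\end{equation}
and consequently
\begin{equation}\label{cor2}
C(n)=O\brac{\frac1{1-\lambda_2}\brac{\frac n\nu+\sqrt{\frac n\nu}\,\log n}}
=O\brac{\frac1{1-\lambda_2}\brac{\frac n\nu+\log^2 n}}.
\end{equation}
\end{corollary}

Since $n/\nu\le(2m/\Delta)^2$, this improves both bounds in~\eqref{ceor}. No additive
term is needed if $\Delta=O(m/\log n)$, and for the star we obtain the correct order
$\log n$.

These results are optimal in the following sense (see Section~\ref{examples}). Every
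expander attains the lower bound in~\eqref{mainbound}. By attaching leaves to it, we can
make $\Trel$ any order of magnitude up to its number of vertices, keep the order of
$\Lambda$, and attain the upper bound. The first bound in~\eqref{cor2} is attained with
$\Trel$ and $n/\nu$ prescribed independently, and $\log^2n$ in the second cannot be
replaced by $o(\log^2 n)$. We do not claim that the factor $1/(1-\lambda_2)$ is needed
for each individual degree sequence. For regular graphs its square root
suffices~\cite{KMS,OP}.

The same method strengthens~\eqref{kms}.

\begin{theorem}\label{meet}
For every connected graph,
\[
C(n)=O\brac{C(2)+\sqrt{\frac{C(2)}{1-\lambda_2}}\;\log n}.
\]
Thus $C(n)=\Theta(C(2))$ whenever $C(2)\ge(\log^2 n)/(1-\lambda_2)$.
\end{theorem}

As $\Trel=O(\Tmix)$, Theorem~\ref{meet} implies~\eqref{kms}, and it is tight on the
graphs constructed in~\cite{KMS}. Section~\ref{examples} gives graphs on which
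Theorems~\ref{main} and~\ref{meet} yield the true order $\log^2 n$, while~\eqref{ceor},
\eqref{kms} and $H_{\max}$ give at best $\log^4n$, $\log^{5/2}n$ and $n$ respectively.

\subsection*{Structure of the paper}

Both theorems come from comparing the coalescing system with a simpler question: how long
does one walk take to meet one of $k$ others? Let $X^0,X^1,\ldots,X^k$ be independent
walks started from $\pi$, with no coalescence, and let
\[
R_k=\min\{t\ge0:\ X^0_t=X^i_t\mbox{ for some }1\le i\le k\}.
\]
Define the median $s_k$ and the decay rate $\mu_k$ of $R_k$ by
\[
s_k=\min\{t\ge0:\ \Pr(R_k\le t)\ge1/2\},\qquad
1-\mu_k=\lim_{t\to\infty}\Pr(R_k>t)^{1/t}.
\]

\begin{theorem}\label{general}
For every connected graph,
\begin{equation}\label{sandwich}
\frac1{100}\sum_{j=0}^J(s_{2^j}+1)\;\le\; C(n)\;\le\;10\sum_{j=0}^J\frac1{\mu_{2^j}}
\;\le\;20\sum_{j=0}^J(s_{2^j}+\Trel).
\end{equation}
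\end{theorem}

Theorem~\ref{general} determines $C(n)$ on every graph up to a constant factor and an
additive error $O(\Trel\log n)$. This error term cannot be removed
(Section~\ref{examples}), and we do not obtain a formula for the order of $C(n)$ which
covers all graphs.

For the upper bound we use the dyadic groups and epochs of Oliveira~\cite{Ol}, and
bound survival probabilities by operator norms as in~\cite{Ol,OP}. A related division of
the particles into destroyers and victims is used in~\cite{KMS}. We make two changes. The
destroyers are extra particles which are stationary from the outset, so there is no wait
for mixing. Also, we average over their trajectories before taking norms, which is what
brings in the degree sequence.

The main difficulty lies in the lower bound. One expects that halving $k$ particles takes
about $s_k$ steps. However, the survivors are not stationary, and different parts of the
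graph might carry out different halvings at the same time, so these times cannot simply be
added. We give each vertex its own clock, which records when the density of particles
there falls below a given level. Reversibility then shows that each halving advances the
{\em average} clock by a constant multiple of $s_k$.

Section~\ref{single} collects basic facts, and Section~\ref{multi} studies $R_k$.
We prove Theorem~\ref{general} in Section~\ref{generalproof}, and deduce
Theorems~\ref{main} and~\ref{meet} in Section~\ref{mainproof}. The examples are in
Section~\ref{examples}.

\section{Random walk properties}\label{single}

Let $P$ be the transition matrix of the walk. It is self-adjoint for the inner product
$\ip{f}{f'}=\sum_v\pi_vf(v)f'(v)$, and its eigenvalues lie in $[0,1]$. We write $\|\cdot\|$
for the associated norm of a function or an operator, and $\one_A$ for the indicator of a
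set $A$. The proofs of Theorems~\ref{main}--\ref{general} use only that $P$ is irreducible
and reversible, that $P(v,v)\ge1/2$, and that $\pi_v\ge n^{-2}$. They therefore apply to
any Markov chain with these properties.

Let $F_1,F_2,\ldots$ be random maps from $V$ to $V$, where the values $F_t(x)$ are all
independent and $F_t(x)$ has distribution $P(x,\cdot)$. The set of occupied vertices
can be constructed as $\xi_0=V$, $\xi_t=F_t(\xi_{t-1})$. If
$\tau=\min\{t:|\xi_t|=1\}$, then $C(n)=\E\tau$. A system started from a subset of $V$ and
driven by the same maps stays inside $\xi_t$. Define the {\em density}
\[
h_t(v)=\Pr(v\in\xi_t)/\pi_v .
\]
Then $h_0(v)=1/\pi_v$ and $\sum_v\pi_vh_t(v)=\E|\xi_t|$. The set $\xi_{t+1}$ is contained in
$F_{t+1}\circ\cdots\circ F_2(V)$, which is distributed as $\xi_t$. Hence $h_t(v)$ is
non-increasing in $t$. It tends to 1, since eventually there is a single walk.

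The first lemma is the usual coupling bound.

\begin{lemma}\label{rel}
$\Trel\le C(2)\le C(n)$.
\end{lemma}

\proofstart
The second inequality follows from the construction. Let $f$ be an eigenfunction for
$\lambda_2$, with its maximum at $x$ and its minimum at $y$. Let $X_t,Y_t$ be coalescing
walks from $x,y$. Then
\[
\lambda_2^t(f(x)-f(y))=\E(f(X_t)-f(Y_t))\le(f(x)-f(y))\,\Pr(X_t\ne Y_t).
\]
Divide by $f(x)-f(y)>0$ and sum over $t\ge0$.
\proofend

The next lemma is due to Arratia~\cite{Ar}; see~\cite[Lemma 2.0.8]{Sun} for discrete
time. We include a proof for our setting.

\begin{lemma}\label{neg}
If $x\ne y$, then $\Pr(x,y\in\xi_t)\le\Pr(x\in\xi_t)\Pr(y\in\xi_t)$.
\end{lemma}

\proofstart
Let $\psi_t(A)=\Pr(\xi_t\cap A\ne\emptyset)$. We show by induction that, for disjoint $A$
and $B$, the probability that $\xi_t$ intersects both is at most $\psi_t(A)\psi_t(B)$. This is
clear for $t=0$. Conditioning on $F_t$, and applying the induction hypothesis to the disjoint
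sets $F_t^{-1}(A)$ and $F_t^{-1}(B)$, bounds the probability by
\[
\E\left[\psi_{t-1}(F_t^{-1}(A))\,\psi_{t-1}(F_t^{-1}(B))\right].
\]
The variables $\one_A(F_t(v))-\one_B(F_t(v))$, $v\in V$, are independent. The first factor is
a non-decreasing function of them and the second is non-increasing. By Harris's inequality the
expectation of the product is at most the product of the expectations, which is
$\psi_t(A)\psi_t(B)$.
\proofend

All our lower bounds pass through the deterministic time
\[
t^*=\min\{t\ge0:\ \E|\xi_t|\le4\}.
\]

\begin{lemma}\label{tstar}
(i) $t^*\le2C(n)$.

\noindent
(ii) Let $b\ge1$. Suppose that $V_1,\ldots,V_r$ are disjoint nonempty sets, and that
$P(x,V\setminus V_i)\le1/(2b)$ for all $i$ and $x\in V_i$. Then $b\log(r/4)\le2C(n)$.

\noindent
(iii) $J+1\le6C(n)$.
\end{lemma}

\proofstart
(i) Assume $t^*\ge1$, and let $a=\E|\xi_{t^*-1}|>4$. By Lemma~\ref{neg}, the variance of
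$|\xi_{t^*-1}|$ is at most $a$. Chebyshev's inequality gives
$\Pr(|\xi_{t^*-1}|=1)\le a/(a-1)^2\le4/9$. So $\Pr(\tau\ge t^*)\ge1/2$.

(ii) A particle started in $V_i$ stays there for $t$ steps with probability at least
$(1-1/(2b))^t\ge2^{-t/b}$. Thus $\E|\xi_t|\ge r2^{-t/b}$, and $t^*\ge b\log(r/4)$.

(iii) Taking the $V_i$ to be the single vertices, and $b=1$, gives
$J+1\le\log n+2\le2C(n)+4$. Finally $C(n)\ge1$.
\proofend

\section{Multiple random walks}\label{multi}

As in~\cite{CEOR}, we regard several walks as one walk on a product space. The chain
$(X^0,\ldots,X^k)$ has transition matrix $Q=P^{\otimes(k+1)}$, which is self-adjoint with
respect to $\pi^{\otimes(k+1)}$. Its eigenvalues are products of eigenvalues of $P$, so they are
non-negative and the second largest is $\lambda_2$. Let $D$ be the operator of multiplication
by the indicator of
\[
\{(v_0,\ldots,v_k):\ v_i\ne v_0\mbox{ for all }1\le i\le k\}.
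\]
The following is a discrete-time form of an inequality of Aldous and Brown~\cite{AB}.

\begin{lemma}\label{rate}
The limit defining $\mu_k$ exists, and $1-\mu_k=\|DQD\|$. For every integer $t\ge0$,
\begin{equation}\label{ratebound}
\mu_k\ge\frac{\Pr(R_k\le t)}{t+\Trel}.
\end{equation}
\end{lemma}

\proofstart
The matrix $DQD$ is nonzero and positive semidefinite, and has non-negative entries. So
$\rho=\|DQD\|\in(0,1]$ is an eigenvalue, with a non-negative unit eigenvector $\phi=D\phi$.
Let $\alpha=\ip{\phi}{\one}^2\in(0,1]$. Since $\Pr(R_k>t)=\ip{D\one}{(DQD)^tD\one}$, the spectral
decomposition gives
\[
\alpha\rho^t\le\Pr(R_k>t)\le\rho^t .
\]
This proves the first statement. Next,
$\rho=\ip{\phi}{Q\phi}\le\alpha+\lambda_2(1-\alpha)$, that is, $1-\alpha\le\Trel\,\mu_k$. Therefore
\[
\Pr(R_k\le t)\le(1-\alpha)+(1-\rho^t)\le(\Trel+t)\mu_k .
\]
\proofend

In particular $\mu_k>0$. For the upper bound we follow the single walk $X^0$, and average over
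the others. For $\ell\ge1$, let
\[
S_{k,\ell}f(x)=\E\left[f(X^0_{\ell+1})\,
\one\{X^0_t\ne X^i_t\mbox{ for }1\le i\le k,\ 1\le t\le\ell+1\}\ \middle|\ X^0_0=x\right].
\]

\begin{lemma}\label{norm}
$\|S_{k,\ell}\|\le(1-\mu_k)^\ell$.
\end{lemma}

\proofstart
For a function $f$ on $V$, put $\bar f(v_0,\ldots,v_k)=f(v_0)$. Then $\|\bar f\|=\|f\|$, and
for any two functions $f_1,f_2$,
\[
\ip{f_1}{S_{k,\ell}f_2}=\ip{\bar f_1}{(QD)^{\ell+1}\bar f_2}
=\ip{\bar f_1}{Q(DQD)^\ell\bar f_2}\le(1-\mu_k)^\ell\|f_1\|\|f_2\|.
\]
\proofend

For the lower bound we need a different operator. Given a sequence
$\omega=(\omega_0,\ldots,\omega_s)$ of vertices, let $P(\omega)=\prod_{t<s}P(\omega_t,\omega_{t+1})$.
Let $q(\omega)$ be the probability that a stationary walk $Y$ {\em meets} $\omega$, meaning that
$Y_t=\omega_t$ for some $0\le t\le s$. If $\omega$ is the trajectory of a stationary walk, then
\begin{equation}\label{Rq}
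\Pr(R_k>s)=\E(1-q(\omega))^k .
\end{equation}
For $s\ge1$ and $K>0$, define the matrix $T=T_{K,s}$ by
\[
T(x,y)=\sum_{\omega:\ \omega_0=x,\ \omega_s=y}P(\omega)\,(1-Kq(\omega))_+,
\]
where $z_+=\max\{z,0\}$. Its row sums are at most 1. Both $\pi_{\omega_0}P(\omega)$ and $q(\omega)$
are unchanged when $\omega$ is reversed, so
\begin{equation}\label{sym}
\pi_xT(x,y)=\pi_yT(y,x).
\end{equation}

The next lemma shows that $T$ controls the density from below. The idea of following the
particles over a short window of time, with the help of negative correlation, appears in the
work of van den Berg and Kesten~\cite{BK} on $\mathbb{Z}^d$; see also~\cite{HLYZ}.

\begin{lemma}\label{block}
If $0\le f\le\min\{K,h_t\}$ pointwise, then $h_{t+s}\ge Tf$ pointwise.
\end{lemma}

\proofstart
Form $\eta\subseteq\xi_t$ by keeping each $x\in\xi_t$ independently with probability
$f(x)/h_t(x)$. By Lemma~\ref{neg}, for $x\ne y$,
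\[
\Pr(x\in\eta)=\pi_xf(x),\qquad\Pr(x,y\in\eta)\le\pi_xf(x)\cdot K\pi_y .
\]
By monotonicity, $\pi_vh_{t+s}(v)$ is at least the probability that a coalescing system started
from $\eta$ occupies $v$ after $s$ steps. Realize this system by independent walks $W^x$, $x\in V$,
where $W^x$ starts at $x$ and is independent of $\eta$. The particle from $x\in\eta$ follows $W^x$,
and when particles meet, only the first in some fixed order continues.

Call $x\in\eta$ {\em isolated} if $W^x$ meets no $W^y$, $y\in\eta\setminus\{x\}$, in steps
$0,\ldots,s$. An isolated particle survives, and at most one isolated particle ends at $v$. For a
trajectory $\omega$ starting at $x$, the union bound gives
\begin{align*}
\Pr(x\in\eta,\ x\mbox{ is isolated}\mid W^x=\omega)
&\ge\Pr(x\in\eta)-\sum_{y\ne x}\Pr(x,y\in\eta)\Pr(W^y\mbox{ meets }\omega)\\
&\ge\pi_xf(x)\,(1-Kq(\omega)).
\end{align*}
The left side is non-negative, so we may take the positive part on the right. Summing over $x$
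and over the trajectories from $x$ to $v$, and using~\eqref{sym}, we get
\[
\pi_vh_{t+s}(v)\ge\sum_x\pi_xf(x)T(x,v)=\pi_v\,Tf(v).
\]
\proofend

\section{Meeting one of $k$ walks -- Proof of Theorem~\ref{general}}\label{generalproof}

The last inequality in~\eqref{sandwich} is~\eqref{ratebound} with $t=s_k$. We prove the other two
in turn.

\subsection*{The upper bound}

Consider an auxiliary system with groups of particles $A_0,\ldots,A_{J+1}$. For $j\le J$, the group
$A_j$ has $2^j$ particles, started independently from $\pi$. The group $A_{J+1}$ has one particle on
each vertex. All particles are given independent trajectories. Let
\[
\ell_j=\left\lceil\frac{\ln8}{\mu_{2^j}}\right\rceil,\qquad S_j=S_{2^j,\ell_j},\qquad
t_0=\sum_{j=0}^J(\ell_j+1)\le5\sum_{j=0}^J\frac1{\mu_{2^j}} .
\]
By Lemma~\ref{norm}, $\|S_j\|\le1/8$. Divide the first $t_0$ steps into epochs, numbered
$J,J-1,\ldots,0$ in order of time, where epoch $j$ has $\ell_j+1$ steps. After each step of epoch
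$j$, remove every particle of $A_{j+1}\cup\cdots\cup A_{J+1}$ which shares a vertex with a particle
of $A_j$. There are no other removals. In particular, all of $A_j$ is present until the end of
epoch $j$.

We first embed the coalescing system in the auxiliary one. Initially, mark the particles of
$A_{J+1}$. After a step and its removals, consider each vertex at which a marked particle arrived or
stayed in this step. Some particle remains there, since a removal requires the presence of a member of
$A_j$, which is not removed. Mark exactly one remaining particle at each such vertex, by a fixed rule,
and erase all other marks. The marked particles occupy distinct vertices, and their next moves are
independent of each other and of the past. So their positions evolve as $\xi_t$. It follows that
$\Pr(\tau>t_0)$ is at most the probability that some particle outside $A_0$ remains at time $t_0$.

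A particle of $A_i$, $i\ge1$, remains if and only if its trajectory avoids those of $A_j$ during
epoch $j$, for each $j=i-1,\ldots,0$. These groups are independent of each other and of the particle,
and each is stationary at the start of its epoch. Thus, if the particle is at $x$ at the start of epoch
$i-1$, it remains with probability $f_i(x)$, where
\[
f_i=S_{i-1}\cdots S_1S_0\one,\qquad\|f_i\|\le8^{-i}.
\]
For $i\le J$ this position has distribution $\pi$, so the particle remains with probability
$\ip{\one}{f_i}\le8^{-i}$. For $i=J+1$ we use
\[
f_{J+1}(x)\le\pi_x^{-1/2}\|f_{J+1}\|\le n\,8^{-(J+1)}\le\frac1{8n^2}.
\]
The expected number of remaining particles outside $A_0$ is therefore at most
\[
\sum_{i\ge1}2^i8^{-i}+\frac1{8n}\le\frac13+\frac1{16}<\frac12 .
\]
Hence $\Pr(\tau>t_0)\le1/2$. By monotonicity and the Markov property, $\Pr(\tau>it_0)\le2^{-i}$ for
all $i$, and so $C(n)\le2t_0$. This is the second inequality in~\eqref{sandwich}.

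\subsection*{The lower bound}

For $K>1$, let $L_K(v)$ be the number of times $t\ge0$ with $h_t(v)\ge K$. Since $h_t(v)$ decreases
to 1, this number is finite, and
\[
h_t(v)\ge K\quad\Longleftrightarrow\quad t<L_K(v).
\]
Clearly $L_K(v)$ is non-increasing in $K$. The next lemma is the key step.

\begin{lemma}\label{clock}
Let $k>256$, $K=k/4$, and suppose that $s=s_k-1\ge1$. Then
\[
\pi\brac{\{v:\ L_{K/64}(v)\ge L_K(v)+2s\}}\ge\frac15 .
\]
\end{lemma}

\proofstart
Let $T=T_{K,s}$. For $z\ge0$ we have $e^{-z}\le(1-z/4)_++e^{-4}$, by convexity on $[0,4]$ and trivially
beyond. As $s<s_k$, equation~\eqref{Rq} gives
\begin{equation}\label{mass}
\ip{\one}{T\one}=\E(1-Kq(\omega))_+\ge\E e^{-kq(\omega)}-e^{-4}\ge\Pr(R_k>s)-e^{-4}\ge\frac25 .
\end{equation}
Let $U=\{v:L_K(v)\ge1\}$. If $v\notin U$, then $\pi_v>1/K$. Every trajectory $\omega$ from $v$ then has
$q(\omega)>1/K$, and so $T\one(v)=0$.

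For $v\in U$, put $A(v)=\{w:L_K(w)\ge L_K(v)\}$, and let
\[
B=\{v\in U:\ T^2\one_{A(v)}(v)<1/64\}.
\]
For any two vertices $v,w\in B$, either $w\in A(v)$ or $v\in A(w)$. By~\eqref{sym}, the weight
$\pi_vT^2(v,w)$ is symmetric in $v$ and $w$. Therefore
\[
\|T\one_B\|^2=\sum_{v,w\in B}\pi_vT^2(v,w)\le2\sum_{v\in B}\pi_v\,T^2\one_{A(v)}(v)\le\frac1{32}.
\]
On the other hand, $T\one$ is at most 1 and vanishes outside $U$, so by~\eqref{mass},
\[
\|T\one_B\|\ge\ip{\one}{T\one_B}=\ip{T\one}{\one_B}\ge\frac25-\pi(U\setminus B).
\]
Thus $\pi(U\setminus B)\ge2/5-1/\sqrt{32}>1/5$.

Now fix $v\in U\setminus B$, and let $t=L_K(v)-1\ge0$. Then $h_t\ge K\one_{A(v)}$. Apply
Lemma~\ref{block} at time $t$ with $f=K\one_{A(v)}$, and again at time $t+s$ with
$f=KT\one_{A(v)}\le K$. This gives
\[
h_{t+2s}(v)\ge KT^2\one_{A(v)}(v)\ge K/64 .
\]
Hence $L_{K/64}(v)\ge t+2s+1=L_K(v)+2s$.
\proofend

The set of vertices in Lemma~\ref{clock} may depend on $k$, which is why we average. For $i\ge1$ let
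\[
\Phi_i=\sum_v\pi_v\min\{L_{2^i}(v),t^*\}.
\]
Then $0\le\Phi_i\le t^*$, and $\Phi_i$ is non-increasing in $i$. We claim that
\begin{equation}\label{increment}
\Phi_{j-8}-\Phi_{j-2}\ge\frac{s_{2^j}-1}{5}\qquad\mbox{for }j\ge14 .
\end{equation}
This is trivial if $s_{2^j}\le1$. Otherwise use Lemma~\ref{clock} with $k=2^j$, so that $K=2^{j-2}$ and
$K/64=2^{j-8}\ge64$. By Markov's inequality,
\[
\pi(\{v:L_{K/64}(v)>t^*\})=\pi(\{v:h_{t^*}(v)\ge K/64\})\le\frac{\E|\xi_{t^*}|}{64}\le\frac1{16}.
\]
So on a set of measure at least $1/5-1/16>1/10$ we have $L_K(v)+2s\le L_{K/64}(v)\le t^*$. Every other
vertex makes a non-negative contribution to $\Phi_{j-8}-\Phi_{j-2}$, and~\eqref{increment} follows.

The sum of the left sides of~\eqref{increment} telescopes, and is at most
$\Phi_6+\cdots+\Phi_{11}\le6t^*$. By Lemma~\ref{tstar}(i),
\[
\sum_{14\le j\le J}(s_{2^j}-1)\le30t^*\le60C(n).
\]
For the first fourteen values of $j$ we use $s_k\le s_1\le2\E R_1\le2C(n)$. Together with
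Lemma~\ref{tstar}(iii), this gives
\[
\sum_{j=0}^J(s_{2^j}+1)\le28C(n)+60C(n)+2(J+1)\le100C(n),
\]
and completes the proof of Theorem~\ref{general}.
\proofend

\section{Coalescence time: Proofs of Theorems~\ref{main} and~\ref{meet}}\label{mainproof}

We use the elementary inequalities
\begin{equation}\label{elem}
(1-e^{-1})\min\{1,kz\}\le1-(1-z)^k\le\min\{1,kz\}\qquad(0\le z\le1).
\end{equation}

\noindent{\bf Proof of Theorem~\ref{main}.}
We have $\Pr(R_k=0)=\sum_v\pi_v(1-(1-\pi_v)^k)$, which lies between $(1-e^{-1})g(k)$ and $g(k)$.
Taking $t=0$ in~\eqref{ratebound} gives
\[
\mu_k\ge(1-e^{-1})(1-\lambda_2)\,g(k).
\]
As $10/(1-e^{-1})<16$, the upper bound follows from Theorem~\ref{general}. By stationarity and the
union bound,
\begin{equation}\label{median}
\frac12\le\Pr(R_k\le s_k)\le(s_k+1)\,g(k).
\end{equation}
So $\Lambda\le2\sum_{j=0}^J(s_{2^j}+1)\le200C(n)$.
\proofend

\noindent{\bf Proof of Corollary~\ref{cor}.}
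Let $\pi_{\max}=\Delta/2m$. Since $\min\{1,k\pi_v\}\ge\pi_v\min\{k,1/\pi_{\max}\}$, we have
$1/g(k)\le(n/\nu)(1/k+\pi_{\max})$. Thus
\[
\Lambda\le\frac n\nu\brac{2+(J+1)\pi_{\max}},
\]
which gives~\eqref{cor1}. For~\eqref{cor2}, use $\pi_{\max}^2\le\nu/n$ and
$2\sqrt{n/\nu}\,\log n\le n/\nu+\log^2n$.
\proofend

\noindent{\bf Proof of Theorem~\ref{meet}.}
Write $M=C(2)$. Let $t=\lfloor\Trel\rfloor$ and $p=\Pr(R_1\le t)$. By Markov's inequality,
$\Pr(R_1<2M)\ge1/2$. The integers in $[0,2M)$ can be covered by $\lceil2M/(t+1)\rceil$ blocks of
$t+1$ consecutive times. By Lemma~\ref{rel}, this is at most $3M/\Trel$ blocks. Two stationary walks
meet during a given block with probability $p$, so
\begin{equation}\label{pbound}
p\ge\frac{\Trel}{6M}.
\end{equation}

We next divide trajectories into two classes, following~\cite{KMS}. Let $\omega,\omega'$ be independent
stationary trajectories of $t$ steps. Call $\omega$ {\em heavy} if $q(\omega)>1/k$, and let $\beta$ be the
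probability of this event. If $\omega$ and $\omega'$ meet, then both are heavy or one of them is not. Hence
\[
p\le\beta^2+2\,\E\left[q(\omega)\one\{q(\omega)\le1/k\}\right].
\]
One of the two terms is at least $p/2$, so
$\E\min\{1,kq(\omega)\}\ge\min\{\sqrt{p/2},\,kp/4\}$. By~\eqref{Rq} and~\eqref{elem},
$\Pr(R_k\le t)$ is at least half of this. Now~\eqref{ratebound} and~\eqref{pbound} give
\[
\frac1{\mu_k}\le4\Trel\brac{\frac4{kp}+\sqrt{\frac2p}}\le\frac{96M}k+14\sqrt{M\Trel}.
\]
Sum over $k=2^j$, $0\le j\le J$, and apply Theorem~\ref{general}.
\proofend

The bound $C(n)=O(H_{\max})$ can be recovered from Theorem~\ref{general} in the same way. Theorem~3
of~\cite{OP} states that a stationary lazy walk avoids any fixed sequence $\omega_0,\ldots,\omega_t$
with probability at most $(1-1/H_{\max})^t$. By~\eqref{Rq}, $1-\mu_k\le e^{-k/H_{\max}}$, and so
$1/\mu_k\le1+H_{\max}/k$. Therefore $C(n)\le20H_{\max}+10(J+1)=O(H_{\max})$.

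\section{Extremal graphs}\label{examples}

We need two lemmas. The first shows that slowing the walk down multiplies the lower bound of
Theorem~\ref{main} by the same factor.

\begin{lemma}\label{slow}
Suppose that the sets $V_1,\ldots,V_r$ of Lemma~\ref{tstar}(ii) partition $V$, and that $r\ge8$. Let
$\sigma_i=\pi(V_i)$. Then $C(n)\ge b\Lambda(\sigma)/220$.
\end{lemma}

\proofstart
Let $\mathcal{E}_t$ be the event that one of $X^1_t,\ldots,X^k_t$ lies in the same part as $X^0_t$. Its
probability does not depend on $t$, and is at most $g_\sigma(k)$. On $\mathcal{E}_{t-1}$, choose the
first walk which shares a part with $X^0$. Then $\mathcal{E}_t$ can fail only if this walk or $X^0$ leaves
the part. So
\[
\Pr(\mathcal{E}_t\setminus\mathcal{E}_{t-1})=\Pr(\mathcal{E}_{t-1}\setminus\mathcal{E}_t)\le g_\sigma(k)/b,
\]
and $\Pr(R_k\le t)\le g_\sigma(k)(1+t/b)$. Taking $t=s_k$ gives $b/g_\sigma(k)\le2(s_k+b)$. Sum over
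$k=2^j$ for $0\le j\le\lceil\log r\rceil$. As $r\ge8$, there are at most $5\log(r/4)$ terms. By
Theorem~\ref{general} and Lemma~\ref{tstar}(ii),
\[
b\Lambda(\sigma)\le200C(n)+10\,b\log(r/4)\le220C(n).
\]
\proofend

\begin{lemma}\label{attach}
Let the connected graph $G$ be obtained from a connected graph $H$ by adding vertices and edges, where
each new edge joins a new vertex to a vertex of $H$. If $d_G(v)\le b\,d_H(v)$ for all $v\in V(H)$, then
$\Trel(G)\le4b\,\Trel(H)$.
\end{lemma}

\proofstart
The relaxation time of a graph is the least $\theta$ such that every function $f$ satisfies
\[
\min_c\sum_vd(v)(f(v)-c)^2\le\frac\theta2\sum_{vw\in E}(f(v)-f(w))^2 .
\]
Given $f$ on $V(G)$, choose $c$ optimally for $H$. For each new edge $vw$ with $v\in V(H)$, use
$(f(w)-c)^2\le2(f(w)-f(v))^2+2(f(v)-c)^2$. This gives
\[
\sum_{v\in V(G)}d_G(v)(f(v)-c)^2\le3b\sum_{v\in V(H)}d_H(v)(f(v)-c)^2
+2\sum_{vw\ {\rm new}}(f(v)-f(w))^2 .
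\]
Hence $\Trel(G)\le\max\{3b\,\Trel(H),4\}$.
\proofend

\subsection*{Theorem~\ref{main} is tight}

For Markov chains the example is immediate. Take any $\pi$ on $n\ge8$ points with $\pi_v\ge n^{-2}$, and
any $0<\gamma\le1/2$. At each step let a particle jump to a sample from $\pi$ with probability $\gamma$,
and otherwise stay put. This chain, which is also extremal for hitting times~\cite{OP}, has gap $\gamma$.
Lemma~\ref{slow}, with single points as parts and $b=1/(2\gamma)$, gives $C(n)=\Theta(\Lambda/\gamma)$. So
the upper bound is attained for each such $\pi$ and $\gamma$, and the lower bound is attained when
$\gamma=1/2$.

For graphs, let $H$ have $n_0\ge8$ vertices, stationary distribution $\sigma$, and $\Trel(H)=O(1)$. Let
$1\le b\le n_0$ be an integer. Form $G=H^{(b)}$ by attaching $(b-1)d_H(v)$ leaves to each vertex $v$ of
$H$. Then $n_0\le n\le n_0^3$.

Let $V_v$ consist of $v$ and its new leaves. We have $\pi(V_v)=\sigma_v$ and $\pi_v\ge\sigma_v/2$. It
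follows that $g_\sigma/4\le g_\pi\le g_\sigma$. The terms of~\eqref{Lambda} are non-increasing in $j$, and
$\Lambda(\pi)$ has at most three times as many terms as $\Lambda(\sigma)$, so
\[
\Lambda(\sigma)\le\Lambda(\pi)\le12\Lambda(\sigma).
\]
Also $n/\nu=1/g_\pi(1)$ is within a factor 4 of its value for $H$. A walk leaves $V_v$ with probability at
most $1/(2b)$ in each step, so $C(n)=\Omega(b\Lambda(\pi))$ by Lemma~\ref{slow}. By Lemma~\ref{attach},
$\Trel(G)=O(b)$. Comparing these two estimates with Theorem~\ref{main}, we conclude that
\begin{equation}\label{tight}
\Trel(G)=\Theta(b),\qquad C(n)=\Theta\brac{\frac{\Lambda(\pi)}{1-\lambda_2}}=\Theta(b\Lambda(\sigma)).
\end{equation}

\subsection*{Corollary~\ref{cor} is tight}

Take a 3-regular expander on $n_0-1$ vertices, and let $1\le r\le\sqrt{n_0}$. Let $H_r$ be obtained by
adding a {\em hub} adjacent to $\lceil(n_0-1)/r\rceil$ of the vertices. This is a graph version of the
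distributions with one large entry considered in~\cite{MP}. By Lemma~\ref{attach}, $\Trel(H_r)=O(1)$. The
hub has stationary probability $\Theta(1/r)$, and each other vertex has $\Theta(1/n_0)$. Hence
$1/g_\sigma(1)=\Theta(r^2)$, and $g_\sigma(k)=O(1/r)$ for all $k\le\sqrt{n_0}$. So
$\Lambda(\sigma)=\Omega(r^2+r\log n_0)$. By~\eqref{tight} and~\eqref{cor2}, the graph $H_r^{(b)}$ satisfies
\[
\frac1{1-\lambda_2}=\Theta(b),\qquad\frac n\nu=\Theta(r^2),\qquad C(n)=\Theta\brac{b\,(r^2+r\log n)}.
\]
This matches the first bound in~\eqref{cor2}. With $b=1$ and $r=\varepsilon\log n$, the coalescence time has
order $\varepsilon\log^2n$, while $n/\nu$ has order $\varepsilon^2\log^2n$. Since $\varepsilon>0$ can be
arbitrarily small, the term $\log^2n$ in~\eqref{cor2} cannot be replaced by $o(\log^2 n)$.

For $b=1$ and $r=\log n$ we have $C(n)=\Theta(\log^2n)$. Also $C(2)=\Theta(\log^2n)$, because
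$C(2)\ge s_1/2=\Omega(n/\nu)$ by~\eqref{median}. If $c>0$ is a small constant, a stationary walk avoids the
hub for $c\log n$ steps with probability at least $3/4$, and so does the walk from some fixed vertex. While
it avoids the hub, this walk stays in a set of stationary measure $o(1)$. Thus $\Tmix=\Omega(\log n)$, and
the right side of~\eqref{kms} has order at least $\log^{5/2}n$.

\subsection*{The relaxation term in Theorem~\ref{general} is needed}

Start from a star with $n_0$ leaves. Choose $\lfloor\sqrt{n_0}\rfloor$ of them, and attach
$b=\lfloor n_0^{1/4}\rfloor$ new leaves to each. Lemma~\ref{attach} gives $\Trel=O(b)$.
Lemma~\ref{tstar}(ii), applied to the chosen vertices together with their leaves, gives
$C(n)=\Omega(b\log n)$.

The centre and the unchosen leaves have total stationary measure $1-o(1)$. From any of these vertices, a
walk is at the centre after the next step with probability $1/2$. So
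$\Pr(R_1>3)\le(3/4)^3+o(1)<1/2$ for large $n$, and $s_k\le3$ for all $k$. On this graph
$\sum_j(s_{2^j}+1)=O(\log n)$, whereas $C(n)=\Omega(n^{1/4}\log n)$ and $C(n)=\Theta(\Trel\log n)$.

\end{document}
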